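\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bk}{{\mathbb K}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\groth}{{\mathcal G}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\euler}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
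\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A short proof of Buch's formula for quiver coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a field $\bk$ and a finite quiver $Q$ with vertices $1,\dots,n$
and arrows $a : t(a) \to h(a)$.  For a dimension vector $e \in \N^n$,
put $E_i = \bk^{e_i}$ and $M_i = \bigoplus_{h(a)=i} E_{t(a)}$.  The
group $\bG = \prod_i \GL(E_i)$ acts by change of bases on $V =
\bigoplus_a \Hom(E_{t(a)},E_{h(a)})$.  When $Q$ has no oriented
cycles, Buch \cite{B3} defined the {\em quiver coefficients\/}
$c_\mu(\Omega)$ of an invariant subvariety $\Omega \subset V$ by
expanding its equivariant class in stable Grothendieck polynomials:
\begin{equation}\label{E:def}
  [\cO_\Omega] = \sum_\mu c_\mu(\Omega)\,
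  \groth_{\mu_1}(E_1-M_1) \cdots \groth_{\mu_n}(E_n-M_n) \,.
\end{equation}
Here each $\mu_i$ runs over the partitions of length at most $e_i$.

The main theorem of \cite{B3} is a recursive formula for these
integers.  A sequence $\bi$ of vertices and a sequence $\br$ of ranks
determine a proper map $\pi : V_{\bi,\br} \to V$, and the theorem
expresses $\pi_*[\cO_{V_{\bi,\br}}]$ by an explicit finite tensor
$P^{Q,e}_{\bi,\br}$ of Grothendieck polynomials.  It holds for every
quiver, and for vector bundles over any algebraic scheme.  If $Q$ is
of Dynkin type, then each orbit closure $\Omega$ is desingularized by
one of the maps $\pi$, by a theorem of Reineke \cite{Re}.  The tensor
then gives all the quiver coefficients of $\Omega$ if the
singularities are rational, and those of lowest degree in any case.

We give a new proof of these results in the same generality
(Theorem~\ref{T:main} and Corollary~\ref{C:dynkin}).  One step of the
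recursion amounts to an identity in two lists of variables $x$ and
$y$, which stand for $E_i$ and $M_i$ (Proposition~\ref{P:key}).  For
$y=0$, this identity says that a sum over a symmetric group can be
taken one coset at a time.  Moreover, neither side changes when the
same variable is appended to $x$ and to $y$.  Our observation is that
these two facts already imply the identity for all $y$.

The proof in \cite{B3} imports four results about Grothendieck
polynomials: the bialgebra structure and the factorization formula
from \cite{B1}, and the Thom--Porteous and Gysin formulas from
\cite{B2}.  The Gysin formula, which extends one of Pragacz \cite{P1},
takes up the last two sections of \cite{B2} and rests on a
$K$-theoretic Jacobi--Trudi formula.  A second approach, through
iterated residues, is due to Rim\'anyi \cite{Ri} in cohomology and to
Allman \cite{Al} in $K$-theory.  It uses localization and the residue
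formula of Rim\'anyi and Szenes \cite{RS} for double Grothendieck
polynomials, and arrives at the coefficients through Laurent
expansions of a rational function.  Our proof needs none of these
results.  What it uses about Grothendieck polynomials is their two
standard descriptions in a single list of variables, by tableaux and
by symmetrization.  In particular, the finiteness of \eqref{E:def} is
obtained without the $K$-theoretic Littlewood--Richardson rule.

Several ideas are borrowed.  The induction on the length of $\bi$ is
Buch's, and Proposition~\ref{P:key} is the algebraic content of the
case of his Gysin and factorization formulas that he applies.  Knutson
and Shimozono \cite{KS} wrote the class of an orbit closure as a
symmetrized Koszul product, as we do in \eqref{E:geom}.  Pragacz
\cite{P2} proved Gysin formulas for a single bundle by factoring
symmetrizers, and related sums over subsets are evaluated by other
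methods in \cite{GS,Mo}.  Lemma~\ref{L:cancel} is a form of the
classical description of supersymmetric functions by cancellation
\cite{St}.  The new point, as far as we know, is the use of this
principle to remove the second bundle from the $K$-theoretic
pushforward.

Section~\ref{S:groth} proves the identity.  Sections \ref{S:coef} and
\ref{S:res} review quiver coefficients and Reineke's construction,
with proofs.  Buch's formula is stated and proved in
section~\ref{S:formula}.


\section{Grothendieck polynomials}\label{S:groth}

\subsection{Definitions}

A {\em set-valued tableau\/} $T$ assigns a finite non-empty set of
positive integers to each box of a Young diagram, in such a way that
every choice of one element from each box is a semistandard tableau.
Let $|T|$ be the number of entries and $x^T$ the product of the
corresponding variables.  The {\em stable Grothendieck polynomial\/}
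of a partition $\lambda$ is the symmetric power series
$\groth_\lambda = \sum_T (-1)^{|T|-|\lambda|} x^T$, summed over the
tableaux of shape $\lambda$ \cite[\S3]{B1}.  Its lowest term is the
Schur function $s_\lambda$, and it vanishes on fewer than
$\ell(\lambda)$ variables.  Put $\Gamma = \bigoplus_\lambda \Z\,
\groth_\lambda$.  Following \cite[\S3]{B2}, an element $\groth_I \in
\Gamma$ is defined for each finite integer sequence $I$ by the rules
$\groth_{I,p} = \groth_I$ for $p \leq 0$ and
\begin{equation}\label{E:straight}
  \groth_{I,p,q,J} = \groth_{I,q,q,J} + \sum_{p<k<q}
  \big( \groth_{I,q,k,J} - \groth_{I,q-1,k,J} \big)
  \qquad \text{for } p<q \,.
\end{equation}

A symmetric power series can be evaluated on any integer combination
$A$ of lists of variables, by letting the power sums be additive in
$A$.  Thus $\groth_\lambda(x-y)$ is unchanged when the same variable
is appended to $x$ and $y$, and it equals $\groth_\lambda(x)$ when
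$y=0$.  For a single variable $z$ we have the branching rule
\begin{equation}\label{E:branch}
  \groth_\lambda(A+z) =
  \sum_{\lambda_1 \geq \sigma_1 \geq \lambda_2 \geq \sigma_2 \geq \cdots}
  z^{|\lambda|-|\sigma|}\,
  (1-z)^{\#\{j \,:\, \sigma_j > \lambda_{j+1}\}}\, \groth_\sigma(A) \,.
\end{equation}
Indeed, let $z$ correspond to the largest letter.  The boxes that
contain this letter alone form a horizontal strip $\lambda/\sigma$,
and the letter is optional in the last box of row $j$ of $\sigma$
whenever $\sigma_j > \lambda_{j+1}$.

\subsection{Symmetrization}

For finite lists $x = (x_1,\dots,x_d)$ and $y$, define
\[ R(x,y) = \prod_{j,k} \frac{x_j-y_k}{1-y_k}
   \qquad \text{and} \qquad
   \partial_x f = \sum_{w \in S_d}
   w \Big( f \prod_{j<k} \frac{1-x_k}{x_j-x_k} \Big) \,.
\]
Since $\partial_x f$ is an alternating sum divided by the Vandermonde
product, the operator $\partial_x$ preserves polynomials and power
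series.  It is linear over symmetric functions of $x$, and
\begin{equation}\label{E:det}
  \partial_x \big( f_1(x_1) \cdots f_d(x_d) \big) =
  \frac{\det \big( f_j(x_k)\,(1-x_k)^{j-1} \big)_{j,k}}
       {\det \big( (1-x_k)^{j-1} \big)_{j,k}} \,.
\end{equation}
In particular $\partial_x 1 = 1$.  Write $x = (u,v)$, where $u$
consists of the first $r$ variables.  Grouping the permutations into
cosets of $S_r \times S_{d-r}$ gives
\begin{equation}\label{E:coset}
  \partial_x f = \sum_{x = u \sqcup v}
  \frac{(\partial_u \partial_v f)(u,v)}{R(u,v)} \,,
\end{equation}
where $u$ now runs over all sublists of length $r$ and $v$ is the
complement.

Let $\delta = (d-1,\dots,1,0)$.  For a partition $\lambda$ with
$\ell(\lambda) \leq d$ one has
\begin{equation}\label{E:LS}
  \groth_\lambda(x) = \partial_x (x^{\lambda+\delta}) \,.
\end{equation}
This is the original definition of Lascoux and Sch\"utzenberger
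\cite{LS} in the case of a Grassmannian permutation; see
\cite[\S3]{RS} for this form and \cite[\S3]{B1} for the agreement with
tableaux.  A row operation, as in \cite[\S3]{B2}, extends it to
integer sequences.

\begin{lemma}\label{L:seq}
  If $I \in \Z^d$ and $I + \delta \in \N^d$, then $\groth_I(x) =
  \partial_x(x^{I+\delta})$.
\end{lemma}
\begin{proof}
  Suppose that $I_j = p < q = I_{j+1}$, and write $[p,q]$ for
  $\partial_x(x^{I+\delta})$ as a function of these two entries.  By
  \eqref{E:det}, the difference $[k-1,q] - [k,q]$ is given by a
  determinant whose rows $j$ and $j+1$ are the values of $t^k g(t)$
  and $t^q g(t)$, where $g(t) = t^{d-j-1}(1-t)^j$.  It therefore
  vanishes for $k=q$ and equals $[q,k] - [q-1,k]$ in general.  Summing
  over $p < k \leq q$ shows that $[p,q]$ satisfies \eqref{E:straight}.
  The sequences on the right side of that rule still satisfy the
  hypothesis, are lexicographically larger than $I$, and have no
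  entry above $\max(I)$.  After finitely many steps we reach weakly
  decreasing sequences with non-negative last entry, to which
  \eqref{E:LS} applies.
\end{proof}

\subsection{Cancellation}

\begin{lemma}\label{L:cancel}
  Fix $d,b \geq 0$.  For each $k \geq 0$, let $D(x;y)$ be a power
  series in $d+k$ variables $x$ and $b+k$ variables $y$, symmetric in
  each list.  If $D(x,t\,;y,t) = D(x;y)$ and $D(x;0) = 0$ for all $k$,
  then all these series are zero.
\end{lemma}
\begin{proof}
  Otherwise, let $N$ be the least $y$-degree of a monomial in any of
  the series, and choose $D(x;y)$ containing such a monomial.  Let $z$
  be a list of new variables and $0$ a list of zeros, both as long as
  $y$.  All monomials of $D(x,z\,;0,y)$ have $y$-degree at least $N$,
  so the substitutions $z=y$ and $z=0$ produce the same terms of
  $y$-degree $N$.  But the first gives $D(x;0) = 0$ and the second
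  gives $D(x;y)$.
\end{proof}

Vector bundles are represented by lists of variables $x_j = 1 -
L_j^{-1}$, where the $L_j$ are their $K$-theoretic Chern roots.  If
$x$ and $y$ represent $\cE$ and $\cM$, then $R(x,y)$ is the class of
the Koszul complex of a section of $\Hom(\cM,\cE)$.  The class
$\groth_\lambda(\cE-\cM)$ of \cite{B3} is the double stable
Grothendieck polynomial in the variables $x_j$ and $1-(1-y_k)^{-1}$.
This polynomial is symmetric in each list, reduces to
$\groth_\lambda(x)$ at $y=0$, and has the cancellation property
\cite{FK}.  By Lemma~\ref{L:cancel} it is therefore our
$\groth_\lambda(x-y)$.  Laurent polynomials in the Chern roots embed
in the ring of power series, so identities between them can be proved
there.

\begin{prop}\label{P:key}
  Let $x$ and $y$ have lengths $d$ and $b$, let $0 \leq r \leq d$, and
  put $c = b-d+r$.  For partitions $\lambda$ and $\nu$ with $\ell(\nu)
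  \leq r$ we have
  \begin{equation}\label{E:key}
    \sum_{\substack{x = u \sqcup v \\ |u|=r}}
    \frac{R(u,y)}{R(u,v)}\, \groth_\nu(u)\, \groth_\lambda(v-y)
    \ = \ \groth_{(c)^r+\nu,\lambda}(x-y) \,,
  \end{equation}
  where $(c)^r+\nu,\lambda$ is the sequence
  $(c+\nu_1,\dots,c+\nu_r,\lambda_1,\lambda_2,\dots)$.
\end{prop}
\begin{proof}
  By \eqref{E:coset} the left side is $\partial_x \big( R(u,y)\,
  \groth_\nu(u)\, \groth_\lambda(v-y) \big)$, so it is a power series,
  symmetric in $x$ and in $y$.  Append a variable $t$ to both lists.
  The terms with $t \in u$ vanish because of the numerator, and $t$
  cancels from the terms with $t \in v$.  So the left side is
  unchanged, as are $c$ and the right side.  We may therefore assume
  that $d-r \geq \ell(\lambda)$ and, by Lemma~\ref{L:cancel}, that
  $y=0$.

  Now $R(u,0) = (u_1 \cdots u_r)^b$.  Let $I$ be the sequence
  $(c)^r+\nu,\lambda$, written with $d$ entries.  Then \eqref{E:LS}
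  gives
  \[ R(u,0)\, \groth_\nu(u)\, \groth_\lambda(v) =
     \partial_u \partial_v \Big( \prod_{j=1}^r u_j^{\,b+\nu_j+r-j}
     \prod_{j=1}^{d-r} v_j^{\,\lambda_j+d-r-j} \Big) =
     \partial_u \partial_v (x^{I+\delta}) \,.
  \]
  By \eqref{E:coset} the left side of \eqref{E:key} is
  $\partial_x(x^{I+\delta})$, which is $\groth_I(x)$ by
  Lemma~\ref{L:seq}.
\end{proof}


\section{Quiver coefficients}\label{S:coef}

To each vertex $i$ we attach a list $x^i$ of $e_i$ variables, and we
let $y^i$ be the concatenation of the lists $x^{t(a)}$ over the arrows
with $h(a)=i$.  These lists represent $E_i$ and $M_i$.  For a sequence
$\mu = (\mu_1,\dots,\mu_n)$ of partitions, put $|\mu| = \sum |\mu_i|$.

In the rest of this section $Q$ has no oriented cycles.  Let $\bT
\subset \bG$ be the diagonal torus.  An equivariant free resolution
assigns to each $\bT$-equivariant coherent sheaf on $V$ a virtual
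character of $\bT$, which we regard as a power series in the variables
$x^i_j$.  For a $\bG$-stable subvariety $\Omega$, the series
$[\cO_\Omega]$ is symmetric in each list $x^i$.  The next lemma shows
that \eqref{E:def} defines the integers $c_\mu(\Omega)$.  Those with
$|\mu| = \codim(\Omega)$ are called {\em cohomological}.

\begin{lemma}\label{L:basis}
  A power series over $\Z$ that is symmetric in each $x^i$ has a
  unique, possibly infinite, expansion $\sum_\mu c_\mu \prod_i
  \groth_{\mu_i}(x^i-y^i)$ with $c_\mu \in \Z$ and $\ell(\mu_i) \leq
  e_i$.  The coefficient $c_\mu$ depends only on the terms of degree
  at most $|\mu|$.
\end{lemma}
\begin{proof}
  It suffices to show that the lowest terms $\prod_i
  s_{\mu_i}(x^i-y^i)$ form a basis of the polynomials with this
  symmetry.  Number the vertices so that $t(a) < h(a)$ for all $a$,
  and give the variables in $x^i$ weight $i$.  Then $\prod_i
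  s_{\mu_i}(x^i-y^i)$ is $\prod_i s_{\mu_i}(x^i)$ plus terms of the
  same degree and smaller weight, and the products $\prod_i
  s_{\mu_i}(x^i)$ form a basis.
\end{proof}

We also use the standard fact that the class of a $\bT$-equivariant
sheaf on $V$ with support of codimension $N$ has no terms of degree
less than $N$ \cite[\S8.5]{MS}.  (A Gr\"obner degeneration and a
filtration reduce this to coordinate subspaces, where it follows from
the Koszul complex.)


\section{Resolution of singularities}\label{S:res}

Let $Q$ be any quiver, and let $\cE_1,\dots,\cE_n$ be vector bundles
of ranks $e_1,\dots,e_n$ on an algebraic scheme $X$ over $\bk$.  Put
$\cM_i = \bigoplus_{h(a)=i} \cE_{t(a)}$.  The total space $\cV$ of
$\bigoplus_a \Hom(\cE_{t(a)},\cE_{h(a)})$ carries tautological maps
$\phi_a : \cE_{t(a)} \to \cE_{h(a)}$.

A {\em step\/} $(i,r)$ consists of passing to the Grassmann bundle of
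subbundles $\cS \subset \cE_i$ of corank $r$, restricting to the zero
scheme of $\cM_i \to \cE_i/\cS$, and replacing $\cE_i$ by $\cS$.  The
result is again a representation of $Q$ on vector bundles.  Let $\bi =
(i_1,\dots,i_m)$ be a sequence of vertices and let $\br \in \N^m$
satisfy $\sum_{i_k=i} r_k \leq e_i$ for all $i$.  Performing the steps
$(i_1,r_1),\dots,(i_m,r_m)$ in this order produces a proper map $\pi :
\cV_{\bi,\br} \to \cV$.

By construction $\cV_{\bi,\br}$ is a closed subscheme of $\cV \times_X
Y$, where $Y \to X$ is a product of partial flag bundles.  Locally on
$Y$, choose bases of the $\cE_i$ adapted to the flags.  Label a basis
vector $k$ if it is removed in the $k$-th step, and $\infty$ if it is
never removed.  The equations imposed in the $k$-th step are then
\begin{equation}\label{E:entries}
  \text{the entries of the matrices $\phi_a$ with row label $k$ and
  column label $\geq k$.}
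\end{equation}
Taken over all $k$, these are distinct fiber coordinates of the vector
bundle $\cV \times_X Y \to Y$.  Hence they form a regular sequence,
and $\cV_{\bi,\br}$ is a vector bundle over $Y$.

Now suppose that $Q$ is of Dynkin type and $X = \Spec(\bk)$, so that
$\cV = V$.  We recall three standard facts \cite{Ga,Rin}.  The
indecomposable representations $N_\alpha$ are indexed by their
dimension vectors, which are the positive roots.  The Euler form
$\euler{\alpha,\beta} = \sum_i \alpha_i\beta_i - \sum_a
\alpha_{t(a)}\beta_{h(a)}$ equals $\dim\Hom(N_\alpha,N_\beta) -
\dim\Ext^1(N_\alpha,N_\beta)$, and at most one of these two spaces is
non-zero.  Finally, a representation without self-extensions has an
open orbit.

Let $\Omega \subset V$ be the orbit closure of $\bigoplus_\alpha
N_\alpha^{\oplus m_\alpha}$.  Choose disjoint sets $\mathcal
I_1,\dots,\mathcal I_s$ of positive roots, together containing every
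$\alpha$ with $m_\alpha \neq 0$, which are {\em directed\/}: for
$\alpha \in \mathcal I_j$ and $\beta \in \mathcal I_k$ we require
$\euler{\alpha,\beta} \geq 0$ if $j \leq k$, and $\euler{\alpha,\beta}
\leq 0$ if $j > k$.  Such sets exist \cite{Rin,Re}.  Put $W_j =
\bigoplus_{\alpha \in \mathcal I_j} N_\alpha^{\oplus m_\alpha}$.  For
$j = 1,\dots,s$ in turn, list the steps $(i,\dim (W_j)_i)$ for the
vertices $i$ in the support of $W_j$, with tails of arrows before
heads.  The resulting sequences $(\bi,\br)$ are called a {\em
resolution pair\/} for $\Omega$.

The following theorem is stated in \cite{Re} for sets $\mathcal I_j$
that exhaust the positive roots.  We include Reineke's argument, since
\cite{B3} does not assume this.

\begin{thm}[Reineke]\label{T:reineke}
  For a resolution pair, $\pi : V_{\bi,\br} \to V$ is a
  desingularization of $\Omega$.
\end{thm}
\begin{proof}
  The constructions commute with field extension, so let $\bk$ be
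  algebraically closed.  Directedness means that $\Ext^1(W_j,W_k) = 0$
  for $j \leq k$ and $\Hom(W_j,W_k) = 0$ for $j > k$.  Since tails
  precede heads, \eqref{E:entries} identifies the smooth irreducible
  variety $V_{\bi,\br}$ with the variety of representations $\phi \in
  V$ together with subrepresentations $\phi = F^0 \supset \dots
  \supset F^s = 0$ such that $F^{j-1}/F^j$ has the dimension vector of
  $W_j$.  The set $U$ where $F^{j-1}/F^j \cong W_j$ for all $j$ is
  non-empty and open.  The filtrations in $U$ split, by the vanishing
  of $\Ext^1$.  So $\pi(U)$ is the orbit of $\bigoplus W_j$, and the
  image of $\pi$ is $\Omega$.

  If $(\phi,F)$ and $(\phi,\widetilde F)$ lie in $U$, then
  $\Hom(F^j,\phi/\widetilde F^j) = 0$, which forces $F = \widetilde
  F$.  The tangent space to the fiber of $\pi$ at $(\phi,F)$ embeds in
  $\bigoplus_j \Hom(F^j,\phi/F^j) = 0$.  Thus $\pi$ is injective and
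  unramified on $U$, hence birational onto $\Omega$.
\end{proof}


\section{The formula for quiver coefficients}\label{S:formula}

Let $Q$ again be arbitrary; loops and multiple arrows are allowed.
For $P \in \Gamma^{\otimes n}$, we write $P(A_1,\dots,A_n)$ for the
result of evaluating the $j$-th factor on $A_j$ and multiplying.
Consider a step $(i,r)$.  Let $p_j$ be the number of arrows from $i$
to $j$, let $u$ be a list of $r$ variables, and expand
\begin{equation}\label{E:expand}
  P(A_1+p_1 u,\dots,A_n+p_n u) = \sum_{\mu,\ \ell(\nu) \leq r}
  b_{\mu,\nu}\, \groth_{\mu_1}(A_1) \cdots \groth_{\mu_n}(A_n)\,
  \groth_\nu(u) \,.
\end{equation}
For independent infinite lists $A_j$ the products on the right are
linearly independent, so the integers $b_{\mu,\nu}$ are unique.  The
sum is finite.  Indeed, by \eqref{E:branch} only finitely many $\mu$
occur, and each has a symmetric polynomial $f(u)$ as its coefficient;
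by Lemma~\ref{L:seq}, $f = \partial_u f$ is a finite combination of
the $\groth_\nu(u)$.  With $c = \dim(M_i) - e_i + r$, define
\begin{equation}\label{E:Phi}
  \Phi^{Q,e}_{i,r}(P) = \sum_{\mu,\nu} b_{\mu,\nu}\,
  \groth_{\mu_1} \otimes \dots \otimes \groth_{(c)^r+\nu,\mu_i}
  \otimes \dots \otimes \groth_{\mu_n} \,,
\end{equation}
where only the $i$-th factor has been modified.

This is the operator written as $\cA_{i,r\times c}\, \psi_{h(a_1)}
\cdots \psi_{h(a_l)}(P \otimes 1)$ in \cite[\S6]{B3}, where
$a_1,\dots,a_l$ are the arrows with tail $i$.  There $\psi_j$ splits
the $j$-th of $n+1$ factors by the coproduct and multiplies one part
into the last factor, so it is the substitution $A_j \mapsto A_j +
A_{n+1}$.  The map $\cA_{i,r \times c}$ kills the terms whose last
factor $\groth_\nu$ has $\ell(\nu) > r$, as does the substitution
$A_{n+1} = u$, and it treats the other terms as in \eqref{E:Phi}.

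Put $P^{Q,e}_{\bi,\br} = 1 \otimes \dots \otimes 1$ if $\bi$ is empty.
Otherwise put
\[ P^{Q,e}_{\bi,\br} =
   \Phi^{Q,e}_{i_1,r_1} \big( P^{Q,e'}_{\bi',\br'} \big) \,,
\]
where $(\bi',\br')$ omits the first step and $e'$ is obtained from $e$
by subtracting $r_1$ from $e_{i_1}$.  Let $c_\mu(\bi,\br)$ be the
coefficient of $\groth_{\mu_1} \otimes \dots \otimes \groth_{\mu_n}$
in this tensor.  Neither \eqref{E:straight} nor \eqref{E:branch}
increases lengths, so by induction only sequences $\mu$ with
$\ell(\mu_j) \leq e_j$ for all $j$ occur.  The next two statements are
Theorem~6.1 and Corollary~6.2 of \cite{B3}.

\begin{thm}[Buch]\label{T:main}
  For every quiver $Q$, every algebraic scheme $X$ with vector bundles
  $\cE_1,\dots,\cE_n$, and all sequences $\bi,\br$ as in
  section~\ref{S:res}, we have
  \[ \pi_*[\cO_{\cV_{\bi,\br}}] =
     P^{Q,e}_{\bi,\br}(\cE_1-\cM_1,\dots,\cE_n-\cM_n)
  \]
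  in the Grothendieck group of $\cV$.  If a torus acts on $X$ and the
  bundles, then the identity holds equivariantly.
\end{thm}

\begin{cor}[Buch]\label{C:dynkin}
  Let $(\bi,\br)$ be a resolution pair for an orbit closure $\Omega$
  of a Dynkin quiver.  Then $c_\mu(\Omega) = c_\mu(\bi,\br)$ whenever
  $|\mu| = \codim(\Omega)$.  If $\Omega$ has rational singularities,
  then this holds for all $\mu$, and the sum \eqref{E:def} is finite.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{T:main} to $X = \Spec(\bk)$ with the action of
  $\bT$.  By Theorem~\ref{T:reineke}, the difference
  $\pi_*[\cO_{V_{\bi,\br}}] - [\cO_\Omega]$ is an alternating sum of
  the classes of $\pi_*\cO/\cO_\Omega$ and of $R^j\pi_*\cO$ for $j>0$.
  These sheaves vanish if $\Omega$ has rational singularities.  In any
  case they are supported on proper closed subsets of $\Omega$, so the
  difference has only terms of degree greater than $\codim(\Omega)$.
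  Both claims now follow from Lemma~\ref{L:basis}.
\end{proof}

For the proof of the theorem we recall the classical meaning of
$\partial_x$.  Let $\cE$ be a vector bundle of rank $d$, and let
$\rho$ be the projection of its flag bundle $\Fl(\cE)$, with universal
flag $\cE = \cF_0 \supset \dots \supset \cF_d = 0$.  Put $L_j =
\cF_{j-1}/\cF_j$ and $x_j = 1-L_j^{-1}$.

\begin{lemma}\label{L:flag}
  We have $\rho_* f = \partial_x f$ for every Laurent polynomial $f$
  in $L_1,\dots,L_d$.
\end{lemma}
\begin{proof}
  Both sides are linear over symmetric Laurent polynomials, so we may
  take $f = \prod_j L_j^{-k_j}$ with $0 \leq k_j \leq d-j$.  If all
  $k_j$ vanish, then both sides are $1$.  Otherwise let $j$ be the
  largest index with $k_j > 0$.  Rows $j$ and $j+k_j$ of the numerator
  in \eqref{E:det} coincide, so $\partial_x f = 0$.  The map $\rho$ is
  a tower of projective bundles whose $j$-th stage has fiber
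  $\bP^{d-j}$ and $\cO(1) = L_j$.  Since $\cO(-k_j)$ has no cohomology
  on this fiber, $\rho_* f = 0$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $(i,r)$ be the first step, and write $x^i = (u,v)$ with $u$ of
  length $r$.  Let $\bar x^j$ and $\bar y^j$ be the lists for the
  dimension vector $e'$, obtained by replacing $x^i$ with $v$.  Define
  \[ \kappa_{\bi,\br}(x) = R(u,y^i)\, \kappa_{\bi',\br'}(\bar x) \,, \]
  with $\kappa = 1$ for the empty sequence, and put $\partial =
  \partial_{x^1} \cdots \partial_{x^n}$.

  Let $Z$ be the inverse image of $\cV_{\bi,\br} \subset \cV \times_X
  Y$ in $\cV \times_X \Fl(\cE_1) \times_X \dots \times_X \Fl(\cE_n)$.
  The equations \eqref{E:entries} form a regular sequence, so the
  Koszul complexes of the successive steps give $[\cO_Z] =
  \kappa_{\bi,\br}$.  Since $Z \to \cV_{\bi,\br}$ is a tower of
  projective bundles, it pushes $[\cO_Z]$ forward to
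  $[\cO_{\cV_{\bi,\br}}]$.  Lemma~\ref{L:flag} therefore shows that
  \begin{equation}\label{E:geom}
    \pi_*[\cO_{\cV_{\bi,\br}}] = \partial \kappa_{\bi,\br} \,.
  \end{equation}
  Only Koszul complexes and projective bundles were used, so this
  computation is valid in the Grothendieck group of coherent sheaves
  or of vector bundles, with or without a torus action.

  It remains to prove the identity
  \begin{equation}\label{E:alg}
    \partial \kappa_{\bi,\br} =
    P^{Q,e}_{\bi,\br}(x^1-y^1,\dots,x^n-y^n) \,.
  \end{equation}
  For the empty sequence both sides are $1$.  Otherwise put $P' =
  P^{Q,e'}_{\bi',\br'}$.  The factor $R(u,y^i)$ is symmetric in $u$
  and in each $\bar x^j$, and $\kappa_{\bi',\br'}(\bar x)$ does not
  involve $u$.  Hence \eqref{E:coset} and induction on the number of
  steps give
  \[ \partial \kappa_{\bi,\br} = \sum_{x^i = u \sqcup v}
     \frac{R(u,y^i)}{R(u,v)}\,
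     P'(\bar x^1 - \bar y^1, \dots, \bar x^n - \bar y^n) \,.
  \]
  As $\bar y^j = y^j - p_j u$, we may apply the expansion
  \eqref{E:expand} of $P'$ with $A_j = \bar x^j - y^j$.  This yields
  \[ \partial \kappa_{\bi,\br} = \sum_{\mu,\nu} b_{\mu,\nu}
     \Big( \prod_{j \neq i} \groth_{\mu_j}(x^j-y^j) \Big)
     \sum_{x^i = u \sqcup v} \frac{R(u,y^i)}{R(u,v)}\,
     \groth_\nu(u)\, \groth_{\mu_i}(v-y^i) \,.
  \]
  By Proposition~\ref{P:key}, specialized at $y = y^i$, the inner sum
  is $\groth_{(c)^r+\nu,\mu_i}(x^i-y^i)$.  Comparison with
  \eqref{E:Phi} proves \eqref{E:alg}.
\end{proof}

\begin{remark}
  Suppose that $Q$ has no oriented cycles.  Then $y^i$ does not
  involve $x^i$, so $\kappa_{\bi,\br}$ is unchanged when a step
  $(i,r)$ is replaced by $r$ steps $(i,1)$.  By \eqref{E:alg} and
  Lemma~\ref{L:basis}, the same is true of $P^{Q,e}_{\bi,\br}$.  Since
  $\groth_k(z) = z^k$ for a single variable $z$ and $k \geq 0$, the
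  operator of a step $(i,1)$ is very explicit: apply \eqref{E:branch}
  at the head of each arrow leaving $i$, and then replace $z^k
  \groth_{\mu_i}$ by $\groth_{c+k,\mu_i}$.  Thus the coefficients in
  Corollary~\ref{C:dynkin} can be computed from \eqref{E:straight} and
  \eqref{E:branch} alone.
\end{remark}

\begin{example}
  Let $Q = \{1 \to 2 \leftarrow 3\}$ and $e = (1,2,1)$, and let
  $\Omega$ be the locus where $E_3 \to E_2$ vanishes.  The roots
  $(0,1,0)$, $(1,1,0)$, $(0,0,1)$, in this order, give the resolution
  pair $\bi = (2,1,2,3)$, $\br = (1,1,1,1)$.  Read from the right, the
  steps have $c = 0,1,0,1$.  The first two produce $1 \otimes \groth_1
  \otimes 1$.  The third uses $\groth_1(A+z) = z + (1-z)\groth_1(A)$
  and gives $\groth_1 \otimes 1 \otimes 1 + (1-\groth_1) \otimes
  \groth_1 \otimes 1$.  The fourth prepends a part $1$ to the middle
  partition, so the quiver coefficients of $\Omega$ are those of
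  \[ \groth_1 \otimes \groth_1 \otimes 1 +
     1 \otimes \groth_{1,1} \otimes 1 -
     \groth_1 \otimes \groth_{1,1} \otimes 1 \,.
  \]
  This agrees with the formula for inbound quivers in
  \cite[\S7.1]{B3}.
\end{example}


\begin{thebibliography}{99}

\bibitem{Al} J.~Allman, \emph{Grothendieck classes of quiver cycles as
  iterated residues}, Michigan Math. J. \textbf{63} (2014);
  arXiv:1310.3548.

\bibitem{B1} A.~S. Buch, \emph{A Littlewood--Richardson rule for the
  $K$-theory of Grassmannians}, Acta Math. \textbf{189} (2002), 37--78.

\bibitem{B2} A.~S. Buch, \emph{Grothendieck classes of quiver
  varieties}, Duke Math. J. \textbf{115} (2002), 75--103.

\bibitem{B3} A.~S. Buch, \emph{Quiver coefficients of Dynkin type},
  Michigan Math. J. \textbf{57} (2008); arXiv:0708.3418.

\bibitem{FK} S.~Fomin and A.~N. Kirillov, \emph{Grothendieck
  polynomials and the Yang--Baxter equation}, Proc. Formal Power
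  Series and Algebraic Combinatorics (1994), 183--190.

\bibitem{Ga} P.~Gabriel, \emph{Unzerlegbare Darstellungen I},
  Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{GS} P.~L. Guo and S.~C.~C. Sun, \emph{Identities on factorial
  Grothendieck polynomials}, arXiv:1812.04390.

\bibitem{KS} A.~Knutson and M.~Shimozono, \emph{Kempf collapsing and
  quiver loci}, arXiv:math/0608327.

\bibitem{LS} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Structure de
  Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une
  vari\'et\'e de drapeaux}, C. R. Acad. Sci. Paris S\'er. I Math.
  \textbf{295} (1982), 629--633.

\bibitem{MS} E.~Miller and B.~Sturmfels, \emph{Combinatorial
  commutative algebra}, Graduate Texts in Mathematics, vol. 227,
  Springer, 2005.

\bibitem{Mo} K.~Motegi, \emph{Integrable models and $K$-theoretic
  pushforward of Grothendieck classes}, arXiv:2002.06839.

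\bibitem{P1} P.~Pragacz, \emph{Enumerative geometry of degeneracy
  loci}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 413--454.

\bibitem{P2} P.~Pragacz, \emph{A Gysin formula for Hall--Littlewood
  polynomials}, Proc. Amer. Math. Soc. \textbf{143} (2015);
  arXiv:1403.0788.

\bibitem{Re} M.~Reineke, \emph{Quivers, desingularizations and
  canonical bases}, Studies in memory of Issai Schur, Progr. Math.,
  vol. 210, Birkh\"auser, 2003, 325--344.

\bibitem{Ri} R.~Rim\'anyi, \emph{Quiver polynomials in iterated
  residue form}, J. Algebraic Combin. \textbf{40} (2014);
  arXiv:1302.2580.

\bibitem{RS} R.~Rim\'anyi and A.~Szenes, \emph{Residues, Grothendieck
  polynomials and $K$-theoretic Thom polynomials}, arXiv:1811.02055.

\bibitem{Rin} C.~M. Ringel, \emph{Tame algebras and integral quadratic
  forms}, Lecture Notes in Mathematics, vol. 1099, Springer, 1984.

\bibitem{St} J.~R. Stembridge, \emph{A characterization of
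  supersymmetric polynomials}, J. Algebra \textbf{95} (1985), 439--444.

\end{thebibliography}

\end{document}
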